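\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Subelliptic estimates for quasihomogeneous systems of complex
vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derridj and Helffer proved a microlocal subelliptic estimate for the system
$$
L_j=\frac{\pa}{\pa t_j}+i\,\frac{\pa\varphi}{\pa t_j}\,\frac{\pa}{\pa x}\;,
\qquad j=1,2\;,
$$
when $\varphi$ belongs to a class of quasihomogeneous $C^1$ functions on
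$\R^2$. Their proof constructs families of broken escaping curves and
computes their Jacobians. We obtain the same estimate, with the same gain,
from one integration by parts against an explicit multiplier and an
elementary inequality on the circle. Two of their five conditions on
$\varphi$, and their restriction on its degree, are not needed.
\end{abstract}

\section{Introduction and main result}

\subsection{Preliminaries}

A real function $\varphi$ of class $C^1$ on $\R^n$ defines on
$\R^n_{\mathbf t}\times\R_x$ the system $L$ of complex vector fields
\begin{equation}\label{sys}
L_j=\frac{\pa}{\pa t_j}+i\,\frac{\pa\varphi}{\pa t_j}(\mathbf t)\,
\frac{\pa}{\pa x}\;,\qquad j=1,\dots,n\;.
\end{equation}
The partial Fourier transform
$\widehat u(\mathbf t,\xi)=\int e^{-ix\xi}u(\mathbf t,x)\,dx$ turns $L$ into
$$
D_\xi=\nabla-\xi\,\nabla\varphi\;.
$$
For $\sigma>0$, the system is called \emph{microlocally
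$\sigma$-subelliptic in $\{\xi>0\}$} if, for some neighborhood $\omega$ of
the origin,
\begin{equation}\label{micro}
\int_{\omega\times\R^+}\xi^{2\sigma}|\widehat u|^2\,d\mathbf t\,d\xi
\le C\int_{\omega\times\R^+}|\widehat{Lu}|^2\,d\mathbf t\,d\xi\;,
\qquad u\in C_0^\infty(\omega\times\R)\;.
\end{equation}
Results in $\{\xi<0\}$ are obtained by changing the sign of $\varphi$.

The hypoellipticity of these systems was studied by Tr\`eves \cite{Tr} and
Maire \cite{Ma}, and their maximal hypoellipticity in \cite{HeNo,HeNi}.
Journ\'e and Tr\'epreau \cite{JoTr} found polynomials $\varphi$ for which
$L$ is hypoelliptic without being subelliptic. In the positive direction,
Derridj \cite{De} derived \eqref{micro} from the existence of a family of
curves which leave $\omega$, along which $\varphi$ grows at a definite rate,
and whose Jacobian is bounded below. Derridj and Helffer \cite{DeHe1}
constructed such curves for a class of quasihomogeneous $C^1$ functions of
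two variables. In \cite{DeHe2}, again by means of escaping curves, they
treated all the analytic quasihomogeneous functions of two variables for
which $L$ is hypoelliptic. Li and Xu \cite{LiXu} gave a different approach,
based on condition $(\Psi)$, for polynomials whose partial derivatives
satisfy certain sign conditions along the coordinate directions.

Our purpose is to give a short direct proof of the main theorem of
\cite{DeHe1}.

\subsection{The main result}

From now on $n=2$ and the variables are written $(t,s)$. We fix real numbers
$\ell\ge1$ and $m>0$, and a function $\varphi\in C^1(\R^2,\R)$ such that
\begin{equation}\label{quash}
\varphi(\lambda t,\lambda^\ell s)=\lambda^m\varphi(t,s)\;,\qquad\lambda>0\;.
\end{equation}
The set $\cS=\{|t|^{2\ell}+s^2=1\}$ is a simple closed $C^1$ curve. Let
$\Lambda$ be its length. We identify $\cS$ with $\R/\Lambda\mathbb Z$
through a parametrization by arc length
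$\theta\mapsto(a(\theta),b(\theta))$, and we put
$$
g(\theta)=\varphi(a(\theta),b(\theta))\;.
$$
This $C^1$ function is denoted by $\widetilde\varphi$ in \cite{DeHe1}.

\begin{assumption}\label{H}~
\begin{enumerate}
\item[(a)] The function $g$ is not everywhere negative.
\item[(b)] No zero of $g$ is a point of local maximum of $g$.
\item[(c)] There is $p\ge1$ with the following property. For each zero
$\theta_0$ of $g$ one can find $c,\varepsilon>0$ such that
$$
|g(\theta)-g(\theta')|\ge c\,|\theta-\theta'|^p
$$
whenever $\theta,\theta'$ both lie in $(\theta_0-\varepsilon,\theta_0)$ or
both lie in $(\theta_0,\theta_0+\varepsilon)$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{main}
Let $\varphi\in C^1(\R^2,\R)$ satisfy \eqref{quash} and Assumption~\ref{H},
and let $\alpha=\max(m,p)$. For every bounded open set $\omega\subset\R^2$
there is $C>0$ such that
\begin{equation}\label{est}
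\xi^{1/\alpha}\,\|v\|\le C\,\|D_\xi v\|\;,\qquad
\xi>0\;,\quad v\in C_0^\infty(\omega)\;,
\end{equation}
the norms being those of $L^2(\R^2)$. In particular, $L$ is microlocally
$\frac1\alpha$-subelliptic in $\{\xi>0\}$.
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item Conditions (a), (b), (c) are items (i), (ii), (v) of Assumption
$(H2)$ in \cite{DeHe1}. Condition (c) is unchanged if one uses another
regular parameter on $\cS$, or the distance in $\R^2$. Thus
Theorem~\ref{main} contains \cite[Theorem~1.3]{DeHe1}, with the gain
$1/\max(m,p)$ obtained there. We do not assume item (iii) (piecewise
monotonicity on the positive arcs), item (iv) (a single minimum on each
negative arc), or $m\ge2\ell$.
\item The proof follows the pattern of a classical argument in one
variable. There, a multiplier of sign type controls
$\sup|v|^2+\xi\int|\varphi'||v|^2$, and a finite type condition then yields
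the gain; see \cite[Lemmas 3.1.1--3.1.3]{Le}, which are also used in
\cite{LiXu}. Estimating $|v|^2$ in $L^1$, and testing against a bounded
vector field of positive divergence, are familiar from Cheeger's inequality
and its dual form \cite{Ch,St}. Lemma~\ref{circle} is an elementary instance
of the Fefferman--Phong uncertainty principle \cite{Fe}. What we add is the
multiplier of Lemma~\ref{mult}, which makes this scheme work in two
variables. No result of these references is used in the proof.
\end{enumerate}
\end{remarks}

\paragraph{Organization of the paper.}
Section~\ref{s2} introduces polar coordinates. Section~\ref{s3} contains
the multiplier and the integration by parts, and Section~\ref{s4} completes
the proof. The analytic case is deduced in Section~\ref{s5}. The letters $c$
and $C$ denote positive constants depending only on $\varphi$, $\ell$, $m$,
$p$ and $\omega$.

\section{Quasihomogeneous structure}\label{s2}

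Each point of $\R^2\setminus\{0\}$ can be written in a unique way as
$$
(t,s)=\bigl(r\,a(\theta),\,r^\ell\,b(\theta)\bigr)\;,\qquad
r>0\;,\quad\theta\in\cS\;,
$$
and then $\varphi=r^mg(\theta)$. The Jacobian of this change of variables is
$r^\ell J(\theta)$, where $J=ab'-\ell a'b$. The continuous function $J$ has
no zero. Indeed, the derivative of $|t|^{2\ell}+s^2$ at $(a,b)$ along
$(a,\ell b)$ equals $2\ell$, so this vector is not tangent to $\cS$. Hence
\begin{equation}\label{meas}
c\,r\,d\nu\le dt\,ds\le C\,r\,d\nu\;,\qquad\text{where}\quad
d\nu=r^{\ell-1}\,dr\,d\theta\;.
\end{equation}

Fix $R$ with $\omega\subset\{r<R\}$. Given $\xi>0$ and
$v\in C_0^\infty(\omega)$, set
$$
w=|v|^2\;,\qquad\mu=2\xi r^m\;,
$$
and
$$
P=r\,\pa_rw-m\mu g\,w\;,\qquad Q=\pa_\theta w-\mu g'\,w\;.
$$
The functions $P$ and $Q$ are the scalar products of
$$
\nabla w-2\xi\,w\,\nabla\varphi=2\operatorname{Re}(\overline v\,D_\xi v)
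$$
with the vectors $r\pa_r=(ra,\ell r^\ell b)$ and
$\pa_\theta=(ra',r^\ell b')$. Since $\ell\ge1$, these vectors have length at
most $Cr$ for $r\le R$. By \eqref{meas} and the Cauchy--Schwarz inequality,
\begin{equation}\label{PQ}
\int\bigl(|P|+|Q|\bigr)\,d\nu\le C\,\|v\|\,\|D_\xi v\|\;.
\end{equation}

\section{The multiplier}\label{s3}

\subsection{The construction}

We write
$$
G=|g|+|g'|\;.
$$

\begin{lemma}\label{mult}
There are bounded, piecewise $C^1$ functions $A$ and $B$ on $\cS$ such that
all the jumps of $B$ are positive and, outside a finite set,
\begin{equation}\label{AB}
\ell A+B'\ge1\;,\qquad mAg+Bg'\ge G\;.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the set $\{g\le0\}$.}
By (c), $g$ is injective, hence strictly monotone, on each side of a zero.
The zeros are therefore isolated, and finite in number. By (b), $g$ is
positive on at least one side of each of them, and by (a) it follows that
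$\max g>0$. Thus $\{g\le0\}$ is a finite, possibly empty, union of disjoint
closed arcs $I_j\ne\cS$, whose endpoints are exactly the zeros of $g$. An
arc $I_j$ may be a single point.

Let $\theta_j$ be the midpoint of $I_j$. Take smooth cutoff functions
$\chi_j\ge0$, equal to $1$ near $I_j$ and supported in disjoint open arcs.
Reading $\theta$ as a real coordinate on each of these open arcs, put
$$
h(\theta)=\sum_j\chi_j(\theta)\,|\theta-\theta_j|\ \ge0\;.
$$
Derivatives of $h$ are taken outside the points $\theta_j$, so $h'$ and
$h''$ are bounded. We have
\begin{equation}\label{sign}
h'g'=|g'|\qquad\text{near every zero of }g\;.
\end{equation}
Indeed, if $I_j$ is a point, then $g$ decreases on its left and increases on
its right. Otherwise $g$ decreases near the left endpoint of $I_j$, where
$h'=-1$, and increases near the right endpoint, where $h'=1$.

\smallskip
\emph{Step 2: the formula.}
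Choose $M>0$ so large that
\begin{equation}\label{M}
mM|g|+h'g'\ge G\qquad\text{and}\qquad\ell M+h''\ge1\;.
\end{equation}
The first inequality holds near the zeros as soon as $mM\ge1$, by
\eqref{sign}. It holds elsewhere for large $M$, because $|g|$ is bounded
below there. With $K=\ell M+1$, define
\begin{equation}\label{formula}
A=M\,(\sgn g)\,e^{Kh}\;,\qquad B=h'\,e^{Kh}\;.
\end{equation}
The only jumps of $B$ are at the points $\theta_j$, from $-1$ to $1$.
Moreover
\begin{align*}
mAg+Bg'&=e^{Kh}\,\bigl(mM|g|+h'g'\bigr)\ge G\;,\\
\ell A+B'&=e^{Kh}\,\bigl(\ell M\sgn g+h''+K(h')^2\bigr)\;.
\end{align*}
Where $g>0$, the last bracket is at least $1$ by \eqref{M}. Where $g<0$, we
have $h''=0$ and $(h')^2=1$, so it equals $K-\ell M=1$.
\end{proof}

\subsection{The basic estimate}

\begin{lemma}\label{basic}
With the notation of Section~\ref{s2},
\begin{equation}\label{L1}
\int\Bigl(|\pa_\theta w|+(1+\mu G)\,w\Bigr)\,d\nu
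\le C\,\|v\|\,\|D_\xi v\|\;.
\end{equation}
\end{lemma}

\begin{proof}
The function $w\ge0$ is of class $C^1$ on $[0,\infty)\times\cS$ and vanishes
for $r\ge R$. Integration by parts gives
$$
-\int_0^\infty(r\pa_rw)\,r^{\ell-1}\,dr=\ell\int_0^\infty w\,r^{\ell-1}\,dr\;,
\qquad
-\int_\cS B\,\pa_\theta w\,d\theta\ge\int_\cS B'w\,d\theta\;,
$$
the jumps of $B$ contributing the nonnegative term $2\sum_jw(r,\theta_j)$.
Using \eqref{AB}, we find
\begin{align*}
-\int(AP+BQ)\,d\nu
&\ge\int\bigl(\ell A+B'+\mu\,(mAg+Bg')\bigr)\,w\,d\nu\\
&\ge\int(1+\mu G)\,w\,d\nu\;.
\end{align*}
As $A$ and $B$ are bounded, \eqref{PQ} shows that the left-hand side is at
most $C\|v\|\,\|D_\xi v\|$. The remaining term of \eqref{L1} is then
controlled by \eqref{PQ} and the inequality
$|\pa_\theta w|\le|Q|+\mu Gw$.
\end{proof}

\section{Control on the circle and end of the proof}\label{s4}

\begin{lemma}\label{circle}
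For all $\mu>0$ and all nonnegative $f\in C^1(\cS)$,
\begin{equation}\label{unc}
\mu^{1/\alpha}\int_\cS f\,d\theta
\le C\int_\cS\Bigl(|f'|+(1+\mu G)\,f\Bigr)\,d\theta\;.
\end{equation}
\end{lemma}

\begin{proof}
We first check that every arc $I$ satisfies
\begin{equation}\label{mass}
\int_IG\,d\theta\ge c\,|I|^\alpha\;.
\end{equation}
Take in (c) the same $\varepsilon\le1$ for all the zeros. It suffices to
consider $|I|\le\varepsilon/2$, since a longer arc contains an arc of length
$\varepsilon/2$ and has length at most $\Lambda$. If $I$ is at distance at
least $\varepsilon/2$ from all the zeros, then $\int_I|g|\ge c|I|$.
Otherwise $I\subset(\theta_0-\varepsilon,\theta_0+\varepsilon)$ for some
zero $\theta_0$. One half of $I$ then lies on one side of $\theta_0$, and
(c) gives $\int_I|g'|\ge c(|I|/2)^p$. As $\alpha\ge p\ge1$, this proves
\eqref{mass}.

Inequality \eqref{unc} is obvious for $\mu\le1$. For $\mu>1$, cut $\cS$ into
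$N=\lceil\mu^{1/\alpha}\rceil$ arcs of length $\Lambda/N$. Since
$N\le2\mu^{1/\alpha}$, \eqref{mass} gives $\int_I\mu G\ge c$ on each of
these arcs $I$. Consequently
$$
\frac N\Lambda\int_If\ \le\ \sup_If\ \le\ \int_I|f'|+\inf_If
\ \le\ \int_I|f'|+C\int_I\mu Gf\;.
$$
Summing over the $N$ arcs yields \eqref{unc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $m\le\alpha$ and $\mu=2\xi r^m$, we have
$\xi^{1/\alpha}r\le R^{1-m/\alpha}\mu^{1/\alpha}$ for $r\le R$. We use
successively \eqref{meas}, Lemma~\ref{circle} with $f=w(r,\cdot)$ for each
$r$, and Lemma~\ref{basic}:
\begin{align*}
\xi^{1/\alpha}\|v\|^2\le C\int\mu^{1/\alpha}\,w\,d\nu
&\le C\int\Bigl(|\pa_\theta w|+(1+\mu G)\,w\Bigr)\,d\nu\\
&\le C\,\|v\|\,\|D_\xi v\|\;.
\end{align*}
This is \eqref{est}. Applying it to $v=\widehat u(\cdot,\xi)$, squaring and
integrating over $\xi>0$, we obtain \eqref{micro} with $\sigma=1/\alpha$.
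\end{proof}

\section{The analytic case}\label{s5}

\subsection{The main theorem for analytic functions}

Because nothing was assumed on the shape of $g$ inside its negative arcs, we
also recover the later result of \cite{DeHe2} on analytic functions.

\begin{corollary}\label{an}
Let $\varphi$ be real analytic on $\R^2$, satisfy \eqref{quash}, and have no
local maximum. Then $L$ is microlocally $\frac1m$-subelliptic in
$\{\xi>0\}$.
\end{corollary}

\begin{proof}
If (a) or (b) failed, $\varphi$ would have a local maximum, at the origin or
at a point of $\cS$. Taylor expansion at the origin shows that $\varphi$ is
a nonzero linear combination of monomials $t^js^k$ with $j+\ell k=m$. Hence
$1\le\deg\varphi\le m$. We verify (c) with $p=m$.

Near a zero $\theta_0$ of $g$, \eqref{quash} gives
$$
\begin{array}{lll}
g=|a|^m\,\varphi(\pm1,y)\;,&y=b\,|a|^{-\ell}\;,
&\text{if }a(\theta_0)\ne0\;,\\[3pt]
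g=|b|^{m/\ell}\,\varphi(y,\pm1)\;,&y=a\,|b|^{-1/\ell}\;,
&\text{if }a(\theta_0)=0\;.
\end{array}
$$
In both cases $y'(\theta_0)$ is a nonzero multiple of $J(\theta_0)$. The
polynomial in $y$ which occurs is not zero, since $\varphi$ cannot vanish on
a half-plane. Therefore $g=(y-y(\theta_0))^q\,\psi$, where $q$ is an
integer, $1\le q\le m$, and $\psi$ is $C^1$ with $\psi(\theta_0)\ne0$.
Differentiation gives $|g'(\theta)|\ge c|\theta-\theta_0|^{q-1}$ near
$\theta_0$. In particular $g'$ has constant sign on each side of $\theta_0$.
Integrating between two points on the same side, we obtain the inequality in
(c) with exponent $q$, and hence with exponent $m$.
\end{proof}

\begin{example}
Consider Maire's function $\varphi=t(s^2-t^{2\ell})$, with $\ell$ a positive
integer \cite{Ma}. Its only critical point is the origin, which is not a
local extremum. Corollary~\ref{an} applies to $\varphi$ and to $-\varphi$,
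and gives the gain $1/(2\ell+1)$ in both directions. This value is known to
be optimal \cite[Chapter~11]{HeNi}.
\end{example}

\subsection{Final remarks}

The inequalities \eqref{AB} have a geometric meaning. The vector field
$X=A\,\pa_r+B\,r^{-1}\pa_\theta$ is bounded on $\omega$, its divergence for
the measure $r^\ell\,dr\,d\theta$ is at least $1/r$, and
$X\varphi\ge r^{m-1}G$. These are infinitesimal counterparts of the
conditions on speed, Jacobian and growth in Derridj's criterion. Like the
curves of \cite{DeHe1}, the field points inwards where $\varphi<0$ and
outwards where $\varphi>0$. The factor $e^{Kh}$ creates enough angular
expansion to outweigh the radial contraction, whatever the opening of the
negative sector and the oscillations of $g$ in it. Since $X$ is used only as
a multiplier, its trajectories never have to be followed, and the escape
condition of \cite{De} is neither used nor verified here.

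\end{document}
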